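\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\boa}{\boldsymbol{\alpha}}
\newcommand{\bob}{\boldsymbol{\beta}}
\newcommand{\bog}{\boldsymbol{\gamma}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\Spinc}{\mathrm{Spin}^c}

\begin{document}
\title[The upsilon invariant of graph knots]{The upsilon invariant of graph knots\\ from a Heegaard diagram}
\author{Claude}
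\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Alfieri's formula for the upsilon invariant of graph knots, with no restriction on bad vertices. The formula is read off from the gradings of the generators of an explicit Heegaard diagram. Neither lattice cohomology nor surgery exact triangles are used.
\end{abstract}
\maketitle

\section{Introduction}

Heegaard Floer homology \cite{OSdisks} and its refinement for knots \cite{OSknots,Ras} are defined by counting holomorphic disks, and their numerical invariants seldom admit closed formulae. Negative-definite plumbings are an important exception. Ozsv\'ath and Szab\'o \cite{OSplumbed} expressed the correction terms of the boundary of such a plumbing as maxima of a quadratic function, provided that the graph has at most two \emph{bad} vertices, that is, vertices with $\deg(v)>-v^2$. N\'emethi \cite{Nem05} did the same for almost rational graphs.

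The upsilon invariant of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}, extended to knots in rational homology spheres in \cite{ACS}, is a one-parameter deformation of the correction term. Alfieri computed it for \emph{graph knots}, the knots described by a plumbing tree with one unframed vertex. In this paper we give a new proof of his formula.

\begin{thm}\label{main}
Let $\Gamma$ be a plumbing tree with one unframed vertex $v_0$, such that $G=\Gamma-v_0$ is negative definite, and let $K\subset Y(G)=\partial X(G)$ be the associated knot. Let $k$ be a characteristic vector of $X(G)$ representing $\s\in\Spinc(Y(G))$. Then for all $t\in[0,2]$
\[
\Upsilon_{K,\s}(t)=-2\min_{x\in H_2(X(G);\Z)}\chi_t(x)+\left(\frac{k^2+|G|}{4}-t\ \frac{k\cdot F-F^2}{2}\right),
\]
where $\chi_t(x)=-\frac12\big((k+tv_0^*)\cdot x+x^2\big)$, and $F\in H_2(X(G);\Q)$ is dual to $-v_0^*$.
\end{thm}

In \cite[Theorem 1.2]{Alf} it is assumed in addition that $K$ is null-homologous and that $G$ is a tree with at most two bad vertices. The proof there builds surgery exact triangles for $t$-modified knot Floer homology and for a deformation of lattice cohomology, and compares them by an induction that starts from \cite{OSSlattice}.

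The extra hypotheses can also be removed by known results. Using the Manolescu--Ozsv\'ath link surgery formula and a bordered theory for it, Zemke \cite{Zlattice} identified lattice homology with Heegaard Floer homology, and Borodzik, Liu and Zemke \cite{BLZ} proved the analogue for plumbed links. Theorem \ref{main} follows from \cite{BLZ} and the lattice computation in \cite[Section 4]{Alf}. Its case $t=0$ is the formula for the correction terms of all negative-definite plumbing trees conjectured by N\'emethi, which Khan \cite{Khan} recently deduced from \cite{Zlattice}.

What is new here is therefore the proof. It uses none of these results, not even at $t=0$, and it determines $\Upsilon$ without determining the Floer homology groups. Set
\[
g_t(k)=\frac{k^2+|G|}{4}-t\ \frac{k\cdot F-F^2}{2}\ ,
\]
and let $\Char_\s(G)$ be the set of characteristic vectors representing $\s$. These are the vectors $k+2x$ with $x\in H_2(X(G);\Z)$, and $g_t(k+2x)=g_t(k)-2\chi_t(x)$. So Theorem \ref{main} says that
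\begin{equation}\label{goal}
\Upsilon_{K,\s}(t)=\max_{k\in\Char_\s(G)}g_t(k)\ .
\end{equation}

The proof has two ingredients. The inequality $\geq$ is due to Zemke \cite{Zgradings}, and we recall its short proof in Section \ref{background}. The opposite inequality is the difficult one in the earlier approaches. We show that it already holds for the generators of a suitable chain complex.

\begin{thm}\label{generators}
For each $t\in[0,2]$ the knot $(Y(G),K)$ has a doubly-pointed Heegaard diagram in which every generator $\x$ representing $\s$ satisfies $\gr_t(\x)\leq g_t(k)$ for some $k\in\Char_\s(G)$.
\end{thm}

The diagram is constructed in Section \ref{diagram} from a bridge presentation of the plumbing link. Each generator determines a matching of $G$. In Section \ref{index} we associate to the generator a domain made of one hexagon for each matched edge and one triangle for each unmatched vertex. Sarkar's formula \cite{Sar} shows that its Maslov index is at least the number of hexagons, and Theorem \ref{generators} follows. The closest precedent for this method that we know is Greene's work on branched double covers \cite{Greene}, where the gradings of all the generators of an explicit diagram are computed from a Heegaard triple. For lens spaces the idea goes back to \cite[Section 4.1]{OSabs}.

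\section{Heegaard triples, and the upsilon invariant of graph knots}\label{background}

\subsection{Notation}
We work over $\F=\Z/2\Z$. Number the vertices $v_0,v_1,\dots,v_n$ of $\Gamma$ so that each $v_i$ with $i\geq1$ is adjacent to exactly one earlier vertex $v_{\pi(i)}$. We may assume that $n=|G|\geq 1$. Write $v_i^2=-m_i$ for $i\geq 1$. Since $G$ is negative definite, $m_i\geq1$.

The \emph{plumbing link} $L_0\cup\dots\cup L_n\subset S^3$ is obtained from an unknot $L_0$ by adding, for $i=1,\dots,n$ in turn, a small meridian $L_i$ of $L_{\pi(i)}$. Attaching two-handles to $B^4$ along $L_1,\dots,L_n$ with framings $-m_i$ gives $X=X(G)$, and $L_0$ becomes the knot $K$ in the rational homology sphere $Y=Y(G)$. The class $v_0^*\in H^2(X;\Z)$ takes the value $1$ on the neighbours of $v_0$ and $0$ on the other vertices of $G$. The knot $K$ bounds a disk $\Delta\subset B^4\subset X$. As in \cite{Alf}, orientations are chosen so that $\Delta$ is Poincar\'e dual to $-v_0^*$.

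\subsection{The $t$-modified complex}
Let $(\Sigma,\boa,\bog,w,z)$ be a doubly-pointed Heegaard diagram of $(Y,K)$. Each base point by itself gives a diagram of $Y$. Hence a generator $\x\in\T_\alpha\cap\T_\gamma$ has two absolute Maslov gradings $\gr_w(\x)$ and $\gr_z(\x)$, normalised so that $\widehat{HF}(S^3)$ lies in degree zero. Put $M=\gr_w$ and $A=\frac12(\gr_w-\gr_z)$. For null-homologous knots $A$ is the usual Alexander grading \cite[Section 1.2]{Zgradings}, and in general we take this as its definition. Thus
\[
\gr_t=M-tA=\Big(1-\frac t2\Big)\gr_w+\frac t2\,\gr_z\ .
\]

Let $\mathcal R$ be the ring of long power series of \cite{OSS}, in a variable $q$ of degree $-1$ with non-negative real exponents. The complex $CF_t(\s)$ is freely generated over $\mathcal R$ by the $\x$ with $\s_w(\x)=\s$, and
\[
\partial_t\x=\sum_{\y}\ \sum_{\phi\in\pi_2(\x,\y),\ \mu(\phi)=1}\#\big(\mathcal M(\phi)/\R\big)\ q^{(2-t)n_w(\phi)+tn_z(\phi)}\,\y\ .
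\]
This differential lowers $\gr_t$ by one. The invariant $\Upsilon_{K,\s}(t)$ is the largest degree of a homogeneous non-torsion homology class, and it does not depend on the diagram \cite{OSS,ACS,Alf}.

\subsection{Gradings and triangles}
By a \emph{triple for $\Gamma$} we mean a genus $n$ Heegaard triple $(\Sigma,\boa,\bob,\bog,w,z)$ with the following properties. It is subordinate, in the sense of \cite[Section 4]{OStriangles}, to the framed link $L_1\cup\dots\cup L_n$. Its base points describe the oriented knot $L_0$. Finally, $\beta_i$ meets $\alpha_i$ and $\gamma_i$ once each and misses the other curves.

In this situation $\T_\alpha\cap\T_\beta$ and $\T_\beta\cap\T_\gamma$ consist of single points $\Theta_{\alpha\beta}$ and $\Theta_{\beta\gamma}$, the four-manifold of the triple is $X$ minus two balls, and $(\Sigma,\boa,\bog,w,z)$ represents $(Y,K)$. A Whitney triangle $\psi\in\pi_2(\Theta_{\alpha\beta},\Theta_{\beta\gamma},\x)$ determines a characteristic vector $k_\psi=c_1(\s_w(\psi))$, which represents $\s_w(\x)$.

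The definition of the absolute grading \cite[Formula (12)]{OStriangles} reads
\begin{equation}\label{absolute}
\gr_w(\x)=\frac{k_\psi^2+n}{4}-\mu(\psi)+2n_w(\psi)\ ,
\end{equation}
and the same holds with $z$ in place of $w$. Moreover $\s_w(\psi)-\s_z(\psi)$ is Poincar\'e dual to $\Delta$ \cite[Section 3]{Zgradings}, so that $c_1(\s_z(\psi))=k_\psi+2v_0^*$. Since $(k+2v_0^*)^2=k^2-4(k\cdot F-F^2)$, the weighted average of the two grading formulae is
\begin{equation}\label{grading}
\gr_t(\x)=g_t(k_\psi)-\mu(\psi)+(2-t)\,n_w(\psi)+t\,n_z(\psi)\ .
\end{equation}

For a two-chain $D$ on $\Sigma$, denote by $\partial_\alpha D$ and $\partial_\gamma D$ the parts of $\partial D$ lying on the $\alpha$- and the $\gamma$-curves. We use the orientation conventions of \cite{Sar}. The domain $D$ of a triangle $\psi$ as above satisfies
\begin{equation}\label{corners}
\partial(\partial_\alpha D)=\Theta_{\alpha\beta}-\x\ ,\qquad \partial(\partial_\gamma D)=\x-\Theta_{\beta\gamma}\ .
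\end{equation}
Conversely, if $n\geq2$, every two-chain with boundary on the curves that satisfies \eqref{corners} is the domain of a triangle \cite[Section 8.1]{OSdisks}. Sarkar's formula \cite[Theorems 3.2 and 4.1]{Sar} states that
\begin{equation}\label{sarkar}
\mu(\psi)=\lambda(D)+\partial_\alpha D\cdot\partial_\gamma D-\frac n2\ ,\qquad \lambda(D)=e(D)+n_{\Theta_{\alpha\beta}}(D)+n_{\Theta_{\beta\gamma}}(D)\ .
\end{equation}
Here $e$ is the Euler measure. It is additive, and for a surface with corners it is the Euler characteristic, minus $\frac14$ for each convex corner, plus $\frac14$ for each concave corner. The number $n_\Theta(D)$ is the sum, over the coordinates of $\Theta$, of the average multiplicity of $D$ in the four adjacent quadrants. In the intersection number, a crossing counts with its sign, weighted by $\frac12$ if it is an endpoint of one of the two arcs and by $\frac14$ if it is an endpoint of both.

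In the same conventions, the class in $H_2(X;\Z)$ of a triply periodic domain $P$ has square
\begin{equation}\label{square}
[P]^2=\partial_\alpha P\cdot\partial_\gamma P\ ,
\end{equation}
see \cite[Section 5.1]{Sar}. (To check the sign, add $NP$ to $D$ and compare the coefficients of $N^2$ in \eqref{absolute} and \eqref{sarkar}.)

\subsection{Zemke's inequality}
The next statement is the analogue, for $\Delta\subset X$, of \cite[Theorem 1.1]{Zgradings}. As that theorem is stated for knots in $S^3$, we include the argument. It rests on the following fact \cite[proof of Theorem 9.6]{OSabs}: since $X$ is negative definite and $b_1(X)=0$, each $\Spinc$ structure on $X$ extending $\s$ induces an isomorphism $HF^\infty(S^3)\to HF^\infty(Y,\s)$.

\begin{prop}\label{lower}
$\Upsilon_{K,\s}(t)\geq g_t(k)$ for every $k\in\Char_\s(G)$.
\end{prop}
\begin{proof}
Fix a triple for $\Gamma$ (one is constructed in Section \ref{diagram}). Let $(C,\partial)$ be the complex over $\F$ obtained from $CF^\infty(Y,\s)$ by setting $U=1$. Let $S$ be the set of generators $\x$ for which the number of holomorphic triangles $\psi$ with corner $\x$, $\mu(\psi)=0$ and $k_\psi=k$ is odd. Then $c=\sum_{\x\in S}\x$ is obtained by setting $U=1$ in a homogeneous cycle generating $HF^\infty(Y,\s)$. So $c$ is a cycle of $C$ and not a boundary.

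Holomorphic triangles have $n_w,n_z\geq0$. By \eqref{grading}, $\gr_t(\x)\geq g_t(k)$ for all $\x\in S$. Hence
\[
\xi=\sum_{\x\in S}q^{\,\gr_t(\x)-g_t(k)}\,\x
\]
is an element of $CF_t(\s)$ of degree $g_t(k)$. Over the field of fractions of $\mathcal R$ the elements $q^{\gr_t(\x)}\x$ form a basis. In this basis the matrix of $\partial_t$ is $q$ times the matrix of $\partial$, and $\xi$ is a non-zero multiple of $c$. Thus $\xi$ is a cycle with non-torsion homology class.
\end{proof}

\section{A Heegaard triple for graph knots}\label{diagram}

\subsection{A configuration of circles}
We choose round disks $B_0,\dots,B_n$ in the plane, and two marked points $p_i,p_i'$ on each circle $C_i=\partial B_i$. The choices for $i=0$ are arbitrary. For $i\geq1$, let $B_i$ be centred at $p_{\pi(i)}$, and so small that it meets no earlier circle except $C_{\pi(i)}$ and contains no earlier marked point except its centre. Choose $p_i$ in the interior of $B_{\pi(i)}$, and $p_i'$ outside $B_{\pi(i)}$. By induction each marked point lies on only one circle, so the construction can always be continued. Note that
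\begin{equation}\label{outside}
p_0'\notin B_i\quad\text{for all } i\geq1\ .
\end{equation}

Orient $C_i$ counterclockwise, and split it into the arc $a_i$ from $p_i$ to $p_i'$ and the arc $c_i$ from $p_i'$ to $p_i$. Two circles meet only if their vertices are adjacent. If $j=\pi(i)$, then $C_i$ and $C_j$ cross twice: once where $c_i$ enters $B_j$ through $a_j$, and once where $c_j$ enters $B_i$ through $a_i$. See Figure \ref{picture}. Consequently:
\begin{itemize}
\item[$(*)$] The arcs $a_i$ are pairwise disjoint, and so are the arcs $c_i$. For $i\neq j$, the arcs $a_i$ and $c_j$ are disjoint unless $v_i$ and $v_j$ are adjacent. In that case they meet in a single point $x_{ij}$, and $a_i\cdot c_j=+1$.
\end{itemize}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!20] (0,0) circle (2);
\fill[gray!20] (2,0) circle (1);
\draw[thick] (2,0) arc (0:180:2);
\draw[thick,dashed] (-2,0) arc (180:360:2);
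\draw[thick] (1,0) arc (180:360:1);
\draw[thick,dashed] (3,0) arc (0:180:1);
\foreach \u in {-2,1,2,3} \draw[fill=white] (\u,0) circle (0.12);
\fill (1.75,0.968) circle (0.07);
\fill (1.75,-0.968) circle (0.07);
\node at (-2.45,0) {$p_j'$};
\node at (0.6,0) {$p_i$};
\node at (2.42,0) {$p_j$};
\node at (3.45,0) {$p_i'$};
\node at (0,2.3) {$a_j$};
\node at (0,-2.3) {$c_j$};
\node at (3,0.9) {$c_i$};
\node at (3,-0.9) {$a_i$};
\node at (2.05,1.35) {$x_{ji}$};
\node at (2.05,-1.35) {$x_{ij}$};
\begin{scope}[shift={(6,-1.2)}]
\fill[gray!20] (0.75,0)--(3,0)--(3,2.4)--cycle;
\draw[thick] (0,0)--(3,0) (0,1.6)--(3,1.6);
\draw[thick,dashed] (0,-0.8)--(3,2.4) (0,0.8)--(2.25,3.2) (1.5,-0.8)--(3,0.8);
\draw (3,-0.8)--(3,3.2);
\draw[dotted] (0,-0.8)--(0,3.2);
\fill (0.75,0) circle (0.07);
\node at (0.55,0.3) {$x_i$};
\node at (-0.4,0) {$\alpha_i$};
\node at (-0.4,0.8) {$\gamma_i$};
\node at (3.4,1.2) {$\beta_i$};
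\end{scope}
\end{tikzpicture}
\caption{Left: the disks $B_j$ and $B_i$ for $j=\pi(i)$, with the hexagon of Section \ref{index} shaded. Right: the universal cover of a tube with $m_i=2$, with a triangle shaded.}\label{picture}
\end{figure}

\subsection{The curves}
For $i\geq1$ remove from $S^2=\R^2\cup\{\infty\}$ two tiny open disks about $p_i$ and $p_i'$, each meeting only the circle $C_i$. Call the resulting planar surface $\Sigma_0$. Join each pair of holes by a tube $T_i=[0,1]\times\R/\Z$ with oriented coordinates $(s,\theta)$, attaching the end $s=0$ at $p_i$ and the end $s=1$ at $p_i'$. We do this compatibly with the orientation of $\Sigma_0$, and so that at both ends $a_i$ arrives at $\theta=0$ and $c_i$ at $\theta=\frac12$. On the resulting genus $n$ surface $\Sigma$ define, for $i=1,\dots,n$,
\[
\alpha_i=a_i\cup\{\theta=0\}\ ,\qquad \beta_i=\{s=1\}\ ,\qquad \gamma_i=c_i\cup\{\theta=m_is-\tfrac12\}\ .
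\]
Orient $\alpha_i$ and $\gamma_i$ like $a_i$ and $c_i$. In $T_i$ their directions are $(-1,0)$ and $(1,m_i)$. So they meet there in $m_i$ points, each of which contributes $-1$ to $\alpha_i\cdot\gamma_i$.

\begin{lem}\label{triple}
For both choices $(w,z)=(p_0',p_0)$ and $(w,z)=(p_0,p_0')$, the diagram $(\Sigma,\boa,\bob,\bog,w,z)$ is a triple for $\Gamma$.
\end{lem}
\begin{proof}
View $S^2$ in $S^3$, and push the interior of each $a_i$ below $S^2$ and that of each $c_i$ above it. This turns the circles $C_i$ into a link $L_0\cup\dots\cup L_n$ in bridge position. By construction each $L_i$ with $i\geq 1$ is added as a small meridian of $L_{\pi(i)}$, so this is the plumbing link.

Our diagram is the usual one of a bridge presentation. Namely, the upper ball together with thin tubes around the lower arcs of $L_1,\dots,L_n$ is a regular neighbourhood of a bouquet of $L_1\cup\dots\cup L_n$, with boundary $\Sigma$. The curve $\beta_i$ is a meridian of $L_i$, and $\gamma_i$ is a longitude. The curve $\alpha_i$ bounds, in the complementary handlebody, the disk between $a_i$ and its push-off. Since $a_0$ misses $\boa$ while $c_0$ misses $\bob$ and $\bog$, the base points describe $L_0$.

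Next we find the framings. The cycle $\alpha_i+\gamma_i$ has zero intersection number with every $\beta$-curve, so it is homologous to a combination of $\beta$-curves. This gives a triply periodic domain $P_i$ with $\partial_\alpha P_i=\alpha_i$ and $\partial_\gamma P_i=\gamma_i$, which represents the class of the $i$-th two-handle up to sign. By \eqref{square} the framing of $L_i$ is $\alpha_i\cdot\gamma_i=-m_i$.

Finally, exchanging $w$ and $z$ reverses $L_0$. But $L_0$ is an unknot, and whichever way it is oriented, we can orient $L_1,\dots,L_n$ in turn so that each has the prescribed linking number with $L_{\pi(i)}$. Both choices therefore give the oriented framed link of $\Gamma$.
\end{proof}

\subsection{Generators and matchings}
A generator $\x\in\T_\alpha\cap\T_\gamma$ consists of points $x_i\in\alpha_i\cap\gamma_{\sigma(i)}$, for some permutation $\sigma$ of $\{1,\dots,n\}$. By $(*)$, either $\sigma(i)=i$ or $v_{\sigma(i)}$ is adjacent to $v_i$. Since $G$ has no cycles, $\sigma$ is a product of disjoint transpositions along edges. These edges form a matching $E(\x)$ of $G$. Thus $\x$ consists of the two points $x_{ij},x_{ji}$ for each edge $v_iv_j\in E(\x)$, and of one point $x_i\in T_i$ for each unmatched vertex $v_i$.

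\section{The Maslov index estimate, and the proof of the formula}\label{index}

\begin{prop}\label{key}
For every $\x\in\T_\alpha\cap\T_\gamma$ there is $\psi\in\pi_2(\Theta_{\alpha\beta},\Theta_{\beta\gamma},\x)$ such that
\[
n_{p_0'}(\psi)=0\qquad\text{and}\qquad 0\leq n_{p_0}(\psi)\leq|E(\x)|\leq\mu(\psi)\ .
\]
\end{prop}
\begin{proof}
We build the domain of $\psi$ from two kinds of pieces, shown in Figure \ref{picture}. The coordinates of $\Theta_{\alpha\beta}$ and $\Theta_{\beta\gamma}$ on $\beta_i$ are the points $(1,0)$ and $(1,\frac12)$ of $T_i$.

\smallskip
\emph{Triangles.} Let $v_i$ be unmatched, and $x_i=(s,0)\in T_i$. Let $l\geq0$ be the number of points of $\alpha_i\cap\gamma_i$ in $T_i$ strictly between $x_i$ and $\beta_i$. In the universal cover of $T_i$ take the triangle with vertices $(s,0)$, $(1,0)$ and $(1,l+\frac12)$, and let $R_i$ be its projection to $T_i$. The boundary of $R_i$ runs from $x_i$ along $\alpha_i$, then $\beta_i$, then $\gamma_i$.

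We have $e(R_i)=\frac14$. Around each of the points $(1,0)$ and $(1,\frac12)$ the multiplicities of $R_i$ are $l+1,l,0,0$. Hence $\lambda(R_i)=\frac14+2\cdot\frac{2l+1}{4}=l+\frac34$. The $\alpha$- and $\gamma$-sides both run against the orientations of their curves, so their crossings are still negative. They cross $l$ times and share the endpoint $x_i$, so $\partial_\alpha R_i\cdot\partial_\gamma R_i=-l-\frac14$. Therefore
\begin{equation}\label{triangle}
\lambda(R_i)+\partial_\alpha R_i\cdot\partial_\gamma R_i=\tfrac12\ .
\end{equation}

\emph{Hexagons.} Let $\epsilon=v_iv_j$ be an edge of $E(\x)$, with $j=\pi(i)$. The union $B_\epsilon=B_i\cup B_j$ is a disk with oriented boundary
\[
x_{ji}\xrightarrow{\ a_j\ }p_j'\xrightarrow{\ c_j\ }x_{ij}\xrightarrow{\ a_i\ }p_i'\xrightarrow{\ c_i\ }x_{ji}\ .
\]
So $B_\epsilon\cap\Sigma_0$ is a hexagon with holes, whose sides lie on $\alpha_j,\beta_j,\gamma_j,\alpha_i,\beta_i,\gamma_i$ in this order. It has concave corners at $x_{ij}$ and $x_{ji}$, and four convex corners at coordinates of $\Theta_{\alpha\beta}$ and $\Theta_{\beta\gamma}$. It has one hole for each marked point $p_h$ or $p_h'$, $h\geq1$, in the interior of $B_\epsilon$. Let $N$ be the number of holes. Define $H_\epsilon$ to be the sum of $B_\epsilon\cap\Sigma_0$ and of all the tubes $T_h$ with $p_h\in B_\epsilon$. Then $\partial H_\epsilon$ consists of the six sides and some whole $\beta$-curves.

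Tubes have Euler measure zero, so $e(H_\epsilon)=(1-N)-\frac44+\frac24=\frac12-N$. The four convex corners contribute $1$ in total to $n_{\Theta_{\alpha\beta}}+n_{\Theta_{\beta\gamma}}$. Each hole accounts for one full side of a curve $\beta_h$: the side in $T_h$ for a hole at $p_h$, and the side in $\Sigma_0$ for a hole at $p_h'$. Each hole thus contributes a further $\frac12+\frac12$. Hence $\lambda(H_\epsilon)=(\frac12-N)+(1+N)=\frac32$. The $\alpha$- and $\gamma$-sides meet only at the common endpoints $x_{ij}$ and $x_{ji}$, both positive by $(*)$. Therefore
\begin{equation}\label{hexagon}
\lambda(H_\epsilon)+\partial_\alpha H_\epsilon\cdot\partial_\gamma H_\epsilon=\tfrac32+\tfrac14+\tfrac14=2\ .
\end{equation}

\emph{The sum.} The two-chain
\[
D=\sum_{v_i\text{ unmatched}}R_i\ +\sum_{\epsilon\in E(\x)}H_\epsilon
\]
satisfies \eqref{corners}, so it is the domain of a Whitney triangle $\psi$. (If $n=1$, then $D=R_1$ is itself an immersed triangle.) The pieces $R_i$ miss both base points. Each $H_\epsilon$ has multiplicity $0$ or $1$ at $p_0$, and misses $p_0'$ by \eqref{outside}. This gives the claims about $n_{p_0}$ and $n_{p_0'}$.

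In \eqref{sarkar} the term $\lambda$ is linear, so it remains to examine the cross terms of $\partial_\alpha D\cdot\partial_\gamma D$. Those involving some $R_i$ vanish, because $R_i$ lies in $T_i$, while the $\alpha$- and $\gamma$-sides of the other pieces lie in $\Sigma_0$ or in other tubes. The remaining ones have the form $\partial_\alpha H_\epsilon\cdot\partial_\gamma H_{\epsilon'}$. They are non-negative by $(*)$, because these sides are positively oriented subarcs of the arcs $a_h$ and $c_h$. There are $n-2|E(\x)|$ unmatched vertices, so \eqref{sarkar}, \eqref{triangle} and \eqref{hexagon} give
\[
\mu(\psi)\geq\frac{n-2|E(\x)|}{2}+2|E(\x)|-\frac n2=|E(\x)|\ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{generators}]
Take $(w,z)=(p_0',p_0)$ if $t\leq1$, and $(w,z)=(p_0,p_0')$ if $t>1$. Both choices are allowed by Lemma \ref{triple}. In either case the coefficient of $n_{p_0}$ in \eqref{grading} is $\min(t,2-t)\leq1$. Given $\x$ with $\s_w(\x)=\s$, let $\psi$ be as in Proposition \ref{key}. Then $k_\psi\in\Char_\s(G)$, and
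\[
\gr_t(\x)\leq g_t(k_\psi)-\mu(\psi)+n_{p_0}(\psi)\leq g_t(k_\psi)\ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A non-zero homogeneous element of $CF_t(\s)$ is a sum of terms $q^a\x$ with $a\geq0$, so its degree is at most $\gr_t(\x)$ for some generator $\x$. By Theorem \ref{generators}, $\Upsilon_{K,\s}(t)\leq\max_{k\in\Char_\s(G)}g_t(k)$. Proposition \ref{lower} gives the opposite inequality, and \eqref{goal} follows.
\end{proof}

\begin{exa}
The right-handed trefoil is described by the tree in which $v_1$ is adjacent to $v_0,v_2,v_3$, with $(m_1,m_2,m_3)=(1,2,3)$. Its diagram has eleven generators. For $(w,z)=(p_0',p_0)$, the six with empty matching have bigradings
\[
(M,A)=(0,1),\ (-2,-1),\ (-4,-2),\ (-6,-3),\ (-8,-4),\ (-14,-6)\ ,
\]
and the five with one matched edge have bigradings
\[
(M,A)=(-1,0),\ (-3,-2),\ (-5,-3),\ (-7,-4),\ (-13,-6)\ .
\]
The graded Euler characteristic is $T-1+T^{-1}$, and for $t\leq1$ the largest value of $M-tA$ is $-t=\Upsilon_K(t)$. For $t>1$ the generator in bigrading $(-3,-2)$ has $\gr_t>\Upsilon_K(t)=t-2$. This is why the base points are exchanged at $t=1$.
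\end{exa}

\begin{thebibliography}{99}

\bibitem{Alf} A. Alfieri, \emph{Deformations of lattice cohomology and the upsilon invariant}, arXiv:2010.07511.

\bibitem{ACS} A. Alfieri, D. Celoria, and A. Stipsicz, \emph{Upsilon invariants from cyclic branched covers}, Studia Sci. Math. Hungar. 58 (2021).

\bibitem{BLZ} M. Borodzik, B. Liu, and I. Zemke, \emph{Lattice homology, formality, and plumbed L-space links}, arXiv:2210.15792.

\bibitem{Greene} J. Greene, \emph{A spanning tree model for the Heegaard Floer homology of a branched double-cover}, J. Topol. 6 (2013), 525--567.

\bibitem{Khan} I. Khan, \emph{The Heegaard Floer $d$-invariant for more rational homology spheres}, arXiv:2605.05332.

\bibitem{Nem05} A. N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3-manifolds}, Geom. Topol. 9 (2005), 991--1042.

\bibitem{OSSlattice} P. Ozsv\'ath, A. Stipsicz, and Z. Szab\'o, \emph{Knot lattice homology in L-spaces}, arXiv:1207.3889.

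\bibitem{OSS} P. Ozsv\'ath, A. Stipsicz, and Z. Szab\'o, \emph{Concordance homomorphisms from knot Floer homology}, Adv. Math. 315 (2017), 366--426.

\bibitem{OSabs} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003), 179--261.

\bibitem{OSplumbed} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Floer homology of plumbed three-manifolds}, Geom. Topol. 7 (2003), 185--224.

\bibitem{OSknots} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004), 58--116.

\bibitem{OSdisks} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. 159 (2004), 1027--1158.

\bibitem{OStriangles} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. 202 (2006), 326--400.

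\bibitem{Ras} J. Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem{Sar} S. Sarkar, \emph{Maslov index formulas for Whitney $n$-gons}, J. Symplectic Geom. 9 (2011), 251--270. Numbering as in arXiv:math/0609673.

\bibitem{Zgradings} I. Zemke, \emph{Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol. 10 (2019), 207--323.

\bibitem{Zlattice} I. Zemke, \emph{The equivalence of lattice and Heegaard Floer homology}, arXiv:2111.14962.

\end{thebibliography}
\end{document}
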